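\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\ii}{{\mathbf i}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Real linear sections of determinantal varieties]{Real linear sections of Hermitian and complex determinantal varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every size and every rank, the variety of Hermitian matrices of bounded rank has a zero-dimensional real linear section with as many real points as its degree. This determines the largest number of $k$-fold eigenvalue crossings in a general affine family of Hermitian matrices with $k^2-1$ parameters, for every $k$. We prove the same reality statement for rectangular complex matrices of bounded rank under real-linear conditions. On the way, we show that every Schubert problem imposed on complex subspaces by real flags is fully real.
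\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

Let $V$ be a finite-dimensional real vector space, and let $X\subset V\otimes\C$ be an irreducible cone of dimension $d$ defined over $\R$. A general linear subspace $L\subset V$ of codimension $d-1$ meets the projective variety $\P(X)$ in $\deg X$ complex points. We call $L$ a \emph{totally real section} of $X$ if this intersection consists of $\deg X$ distinct real points, and we call $X$ \emph{fully real} if it has such a section. Whether this happens is an instance of Fulton's question \cite{Fulton-intro} of how many solutions to an enumerative problem can be real. All solutions can be real for the conics tangent to five conics \cite{RTV} and for Schubert problems on Grassmannians \cite{Vakil,MTV1}; see \cite{Sottile} for a survey.

For $1\leq r<\min(m,n)$, the variety of $n\times m$ matrices of rank at most $r$ has dimension $r(m+n-r)$ and degree
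\[
D(m,n,r)=\prod_{j=0}^{n-r-1}\binom{m+j}{r}\Big/\binom{r+j}{r}
\]
(see \cite[\S 14.4]{Fulton}). With its usual real structure it is fully real, because it degenerates to a reduced union of coordinate subspaces \cite{Sturmfels-det,HerzogTrung}. The same applies to real symmetric and skew-symmetric matrices \cite{Conca,HerzogTrung}.

Problems in quantum mechanics and signal recovery lead to two other real structures. We let $\cH_{n,r}$ be the complexification of the set of Hermitian $n\times n$ matrices of rank at most $r$. It has dimension $r(2n-r)$ and degree $D(n,n,r)$. We let $\cM_{m,n,r}$ be the complexification of the set of complex $n\times m$ matrices of rank at most $r$, viewed as a subset of $\R^{2mn}$. Over $\C$ it is a product of two determinantal varieties, so its degree is $D(m,n,r)^2$. The classical degenerations do not settle these cases, since complex conjugation permutes their components. For instance, they break $\cM_{m,n,r}$ into $D(m,n,r)^2$ linear spaces, of which only $D(m,n,r)$ are real.

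Linear sections of $\cH_{n,r}$ \emph{without} real points have been studied in phase retrieval and quantum tomography \cite{CEHV,Vinzant,KechWolf}. In the opposite direction, the closest work that we know of is by Frank, P\'alyi, Pint\'er and Varjas \cite{FPPV}. They bound the number of Weyl points born from an $n$-fold degeneracy by $D(n,n,n-2)=n^2(n^2-1)/12$, and they give an example attaining the bound for $n=3$. Here we treat all sizes and all ranks.

\begin{thm}[Full reality]\label{T:intro}
The varieties $\cH_{n,r}$, for $1\leq r<n$, and $\cM_{m,n,r}$, for $1\leq r<\min(m,n)$, are fully real. Moreover, $\cH_{n,r}$ has a totally real section containing the identity matrix.
\end{thm}

\noindent The last assertion has a spectral meaning. By the von Neumann--Wigner count, an eigenvalue of multiplicity $k$ imposes $k^2-1$ conditions on a Hermitian matrix. We deduce that a general affine family of Hermitian $n\times n$ matrices with $k^2-1$ parameters can have $D(n,n,n-k)$ members with such an eigenvalue, and no more (Corollary \ref{C:crossings}). The case $k=2$ shows that the bound of \cite{FPPV} is sharp for every $n$. Our construction also labels the solutions in $\cH_{n,r}$ by chord diagrams and determines the inertia of each of them; the precise statement is \textbf{Theorem \ref{T:hermitian}}.

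Both halves of Theorem \ref{T:intro} come from degenerations in which every component is real and occurs once. In the Hermitian case, we replace minors by Pfaffians. A Hermitian matrix of rank $r$ determines a real skew-symmetric $2n\times 2n$ matrix of rank $2r$. Its entries are indexed by the chords of a $2n$-gon, and opposite chords carry the same variable. The Pfaffians have a degeneration in which the leading terms are the sets of pairwise crossing chords, found by Jonsson and Welker \cite{JW}. The main point is that a chord never crosses its opposite, so these leading terms remain squarefree when the variables are identified. The resulting simplicial complex was introduced by Soll and Welker \cite{SW}, who obtained it from the minors of a generic matrix. We obtain it in the real and imaginary parts of the entries of a Hermitian matrix, and this is what gives reality.

In the rectangular case, we first separate the columns and apply the projection formula. This writes $\deg\cM_{m,n,r}$ as a sum of numbers of complex $r$-planes in $\C^n$ meeting given real subspaces. We then prove that all such problems are fully real, for arbitrary Schubert conditions (\textbf{Theorem \ref{T:schubert}}). The complex Grassmannian has a multiplicity-free class in the Grassmannian of real $2r$-planes, and this allows us to apply the theorem of Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2}.

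Section \ref{S:prelim} contains the facts on real degenerations that we need. Section \ref{S:hermitian} treats Hermitian matrices, Section \ref{S:schubert} treats Schubert problems on complex subspaces, and Section \ref{S:rectangular} treats rectangular matrices.

\section{Real Degenerations}\label{S:prelim}

We use the same letter for a real linear subspace and for its complexification. By B\'ezout's theorem, a totally real section meets $\P(X)$ transversally at smooth points. A transverse real point persists under small real perturbations of the section. This has two consequences. Being a totally real section is an open condition on $L$. Also, $X$ is fully real as soon as some real section of codimension $d-1$ has $\deg X$ transverse real points, since a general real section nearby is then totally real.

Given $w\in\Z^N$ and $t>0$, we write $t^{-w}x=(t^{-w_1}x_1,\ldots,t^{-w_N}x_N)$. The \emph{weight} of a monomial $x^a$ is $\sum a_jw_j$. We call a real subspace of $\R^N$ \emph{uniform} if none of its Pl\"ucker coordinates vanishes. Let $L$ be uniform of codimension $d-1$. Then every nonzero vector of $L$ has at least $d$ nonzero coordinates. For each $d$-element subset $\sigma\subset\{1,\ldots,N\}$ there is exactly one point $p_\sigma\in\P(L)$ with support $\sigma$, and it is real.

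The next lemma is a form of the usual Gr\"obner degeneration argument for reality (see \cite{HSS,Sottile}). We include the proof because we do not assume that the given polynomials form a Gr\"obner basis.

\begin{lemma}\label{L:squarefree}
Let $X\subset\C^N$ be an irreducible cone of dimension $d$ defined over $\R$. Let $f_1,\ldots,f_s$ be real homogeneous polynomials vanishing on $X$. Suppose that each $f_i$ has a unique monomial $\mu_i$ of largest weight, and that $\mu_i$ is squarefree. Let $\Delta$ be the simplicial complex of subsets of $\{1,\ldots,N\}$ containing the support of no $\mu_i$, and suppose that every face of $\Delta$ has at most $d$ elements.

If $L$ is uniform of codimension $d-1$, then $t^{-w}L$ is a totally real section of $X$ for all small $t>0$. Its points of intersection with $\P(X)$ have the form $t^{-w}p_\sigma(t)$ for distinct $d$-element faces $\sigma$ of $\Delta$, where $p_\sigma(t)\to p_\sigma$ as $t\to0$.
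\end{lemma}

\begin{proof}
Let $X_t=\{x: t^{-w}x\in X\}$. Rescaling $f_i(t^{-w}x)$ gives a real polynomial $f_{i,t}=\mu_i+O(t)$ that vanishes on $X_t$. The common zeros of the $\mu_i$ on $\P(L)$ are the points $p_\sigma$, where $\sigma$ runs over the $d$-element faces of $\Delta$. By compactness, for small $t$ every point of $\P(X_t\cap L)$ is close to one of them.

Fix such a face $\sigma$. For $j\notin\sigma$, the set $\sigma\cup\{j\}$ is too large to be a face. Hence there is an index $i(j)$ such that $\mu_{i(j)}$ is the product of $x_j$ and a monomial in the variables of $\sigma$. Its differential at $p_\sigma$ is a nonzero multiple of $dx_j$. Therefore the $N-d$ equations $\mu_{i(j)}=0$ have a nondegenerate solution at $p_\sigma$ on $\P(L)\cong\P^{N-d}$. By the implicit function theorem, the equations $f_{i(j),t}=0$ have exactly one solution $p_\sigma(t)$ near $p_\sigma$, and it is real and nondegenerate.

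Thus the scheme $\P(X_t)\cap\P(L)$ consists of reduced points, all of the form $p_\sigma(t)$. By B\'ezout's theorem there are $\deg X$ of them.
\end{proof}

\section{Hermitian Matrices}\label{S:hermitian}

Fix $1\leq r<n$, and put $d=r(2n-r)$ and $\ii=\sqrt{-1}$. We write a Hermitian matrix as $H=S+\ii A$, where $S=(s_{ij})$ is symmetric and $A=(a_{ij})$ is skew-symmetric. Our real coordinates are the $s_{ij}$ with $i\leq j$ and the $a_{ij}$ with $i<j$. The variety $\cH_{n,r}$ consists of the complex pairs $(S,A)$ with $\rank(S+\ii A)\leq r$.

Label the vertices of a regular $2n$-gon by $1,\ldots,2n$ in cyclic order. A \emph{chord} is a pair of distinct vertices; the sides count as chords. Two chords \emph{cross} if their four endpoints are distinct and alternate around the polygon. Consider the skew-symmetric matrix
\[
K=\begin{pmatrix}A&S\\-S&A\end{pmatrix}.
\]
Up to sign, its entry at the chords $\{i,j\}$ and $\{i+n,j+n\}$ is $a_{ij}$, and its entry at the chords $\{i,j+n\}$ and $\{j,i+n\}$ is $s_{ij}$. In this way the $n^2$ coordinates correspond to the orbits of chords under the half-turn. The diagonal coordinates $s_{ii}$ correspond to the diameters.

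We give the chord $\{i,j\}$ the weight $|i-j|\,(2n-|i-j|)$. This is invariant under rotation, so it defines a weight vector $w$ on the coordinates. Let $\Delta_{n,r}$ be the complex of those sets of coordinates whose chords contain no $r+1$ pairwise crossing chords. This is the complex of \cite{SW}.

\begin{thm}[Real sections of $\cH_{n,r}$]\label{T:hermitian}
Let $L$ be a uniform subspace of codimension $d-1$ in the space of Hermitian $n\times n$ matrices. For all small $t>0$, the following hold.
\begin{enumerate}
\item The subspace $t^{-w}L$ is a totally real section of $\cH_{n,r}$. Its points of intersection are of the form $t^{-w}p_\sigma(t)$ for distinct $d$-element faces $\sigma$ of $\Delta_{n,r}$, where $p_\sigma(t)\to p_\sigma$.
\item Each such $\sigma$ contains exactly $r$ diagonal coordinates. Up to a common sign, the signs of the nonzero eigenvalues of $t^{-w}p_\sigma(t)$ are the signs of these $r$ coordinates of $p_\sigma$.
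\item If $L$ contains a matrix with positive diagonal, then $t^{-w}L$ contains a positive definite matrix.
\end{enumerate}
\end{thm}

The proof rests on three lemmas. For a set $U$ of vertices, let $K_U$ denote the principal submatrix of $K$ indexed by $U$. We define $H_I$ for $I\subset\{1,\ldots,n\}$ in the same way.

\begin{lemma}\label{L:pfaffian}
Let $U=\{u_1<\cdots<u_{2k}\}$. The Pfaffian of $K_U$ has a unique monomial of largest weight, namely the product of the coordinates of the chords $\{u_j,u_{j+k}\}$, $1\leq j\leq k$. This monomial is squarefree. If $k>r$, the Pfaffian vanishes on $\cH_{n,r}$.
\end{lemma}

\begin{proof}
The Pfaffian is a signed sum over the perfect matchings of $U$. Suppose that a matching contains two chords which do not cross. Their endpoints divide the polygon into four arcs, of positive lengths $a,b,c,e$ in cyclic order, with the two chords spanning the arcs of lengths $a$ and $c$. If we replace these chords by the crossing pair on the same four vertices, the weight increases by
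\[
(a+b)(c+e)+(b+c)(e+a)-a(b+c+e)-c(a+b+e)=2be>0 .
\]
So the chords of a matching of largest weight cross pairwise. The only such matching is the one in the statement, and its monomial cannot cancel.

Two distinct chords carrying the same coordinate are exchanged by the half-turn. They are therefore parallel and do not cross. Hence the monomial is squarefree.

Finally, $K$ preserves the two subspaces $\{(v,\pm\ii v): v\in\C^n\}$, and it acts on them by
\begin{equation}\label{E:blocks}
A+\ii S=\ii H^{T}\qquad\text{and}\qquad A-\ii S=-\ii H .
\end{equation}
This holds for complex $S$ and $A$ as well. Thus $\rank K=2\rank H$, which gives the last assertion.
\end{proof}

\begin{lemma}\label{L:faces}
Every face of $\Delta_{n,r}$ has at most $d$ elements. A face with $d$ elements contains exactly $r$ diagonal coordinates.
\end{lemma}

\begin{proof}
Capoyleas and Pach \cite{CP} proved that a set of chords of a convex $N$-gon, $N\geq 2r+1$, with no $r+1$ pairwise crossing members has at most $r(2N-2r-1)$ elements. So a face $\sigma$ accounts for $c\leq r(4n-2r-1)$ chords. Any two diameters cross, so the number $b$ of diameters among these chords is at most $r$. The remaining chords come in opposite pairs. Hence
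\[
\#\sigma=\frac{c+b}{2}\leq\frac{r(4n-2r-1)+r}{2}=d,
\]
and equality forces $b=r$.
\end{proof}

\begin{lemma}\label{L:inertia}
Let $x(t)$ be Hermitian matrices converging to $x$ as $t\to0$, and suppose that $x_{ii}\neq0$ for all $i\in I$. For small $t>0$, the principal submatrix of $t^{-w}x(t)$ indexed by $I$ has the same inertia as the diagonal matrix with entries $x_{ii}$, $i\in I$.
\end{lemma}

\begin{proof}
Let $I'\subset I$ and $U=I'\cup(I'+n)$. Applying \eqref{E:blocks} to $H_{I'}$ gives $\det K_U=(\det H_{I'})^2$. So $\det H_{I'}$ is the Pfaffian of $K_U$, up to sign. By Lemma \ref{L:pfaffian}, its unique monomial of largest weight is $\prod_{i\in I'}s_{ii}$, and this monomial has coefficient $1$ in the determinant. For small $t$, the value of $\det H_{I'}$ at $t^{-w}x(t)$ therefore has the sign of $\prod_{i\in I'}x_{ii}$. The signs of the leading principal minors determine the inertia.
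\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hermitian}]
We apply Lemma \ref{L:squarefree} to the Pfaffians of the matrices $K_U$ with $\#U=2r+2$. By Lemma \ref{L:pfaffian}, they vanish on $\cH_{n,r}$, their monomials of largest weight are squarefree, and the complex defined by these monomials is $\Delta_{n,r}$. Lemma \ref{L:faces} gives the required bound on its faces. This proves (1).

For (2), let $I$ index the $r$ diagonal coordinates in $\sigma$, and choose converging real representatives of the points $p_\sigma(t)$. The matrix $t^{-w}p_\sigma(t)$ has rank at most $r$. By Lemma \ref{L:inertia}, its principal submatrix on $I$ is invertible and has the stated inertia. The two matrices then have the same numbers of positive and of negative eigenvalues. Part (3) is Lemma \ref{L:inertia} with $I=\{1,\ldots,n\}$.
\end{proof}

Containing a matrix with positive diagonal is a nonempty open condition on $L$, so some uniform $L$ satisfies it. A congruence $H\mapsto gHg^*$ preserves $\cH_{n,r}$, and a suitable one takes a given positive definite matrix to the identity. This proves the Hermitian part of Theorem \ref{T:intro}.

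\begin{example}
Let $n=3$ and $r=1$, so that $d=5$. The sides of the hexagon carry $a_{12},a_{23},s_{13}$, the short diagonals carry $a_{13},s_{12},s_{23}$, and the diameters carry $s_{11},s_{22},s_{33}$. The crossing pairs give nine monomials:
\begin{gather*}
s_{11}s_{22},\quad s_{11}s_{33},\quad s_{22}s_{33},\qquad
a_{13}s_{12},\quad a_{13}s_{23},\quad s_{12}s_{23},\\
s_{11}s_{23},\quad s_{22}a_{13},\quad s_{33}s_{12}.
\end{gather*}
A face with five elements consists of the three side coordinates, one diameter, and one of the two pairs of short diagonals that do not cross it. There are $6=D(3,3,1)$ such faces.
\end{example}

\begin{cor}\label{C:crossings}
Let $2\leq k<n$, and consider the families
\[
H(x)=A_0+x_1A_1+\cdots+x_{k^2-1}A_{k^2-1},\qquad x\in\R^{k^2-1},
\]
of Hermitian $n\times n$ matrices. In a general family, at most $D(n,n,n-k)$ of the matrices $H(x)$ have an eigenvalue of multiplicity at least $k$. Equality holds on a nonempty open set of families.
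\end{cor}

\begin{proof}
Let $r=n-k$. The sections of $\cH_{n,r}$ of codimension $d-1$ have dimension $k^2+1$. The pairs $(x,\lambda)$ with $\rank(H(x)-\lambda\cdot\mathrm{Id})\leq r$ are the points of $\P(\cH_{n,r})$ in an affine chart of the projectivized span of $\mathrm{Id},A_0,\ldots,A_{k^2-1}$. For general $A_0$ there are finitely many complex pairs, by a dimension count. Hence there are at most $D(n,n,r)$.

Now take a totally real section containing the identity. None of its points of intersection is spanned by the identity, so the section has a hyperplane that contains the identity and avoids all of them. Choose a basis $\mathrm{Id},A_1,\ldots,A_{k^2-1}$ of this hyperplane, and complete it by $A_0$. This family, and every family close to it, has $D(n,n,r)$ real pairs $(x,\lambda)$. The Hermitian matrices with two different eigenvalues of multiplicity at least $k$ have codimension at least $2(k^2-1)$, so a general family misses them. For such a family the pairs have distinct $x$.
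\end{proof}

For $k=2$, the linear part of the family just constructed has no eigenvalue of geometric multiplicity two or more at any nonzero $x\in\C^3$. This is the hypothesis of \cite{FPPV}. Replacing $A_0$ by $\varepsilon A_0$ splits its $n$-fold degeneracy into $n^2(n^2-1)/12$ Weyl points.

\begin{remark}
Rubey and Stump \cite{RS} proved the conjecture of \cite{SW} that $\Delta_{n,r}$ has exactly $D(n,n,r)$ faces with $d$ elements. So every such face occurs in Theorem \ref{T:hermitian}. If we change the signs of the coordinates $s_{ii}$ in $L$ independently at random, part (2) shows that each solution becomes semidefinite with probability $2^{1-r}$. Hence some totally real section contains at least $2^{1-r}D(n,n,r)$ positive semidefinite matrices of rank $r$ and trace one. We do not determine the largest possible number of these.
\end{remark}

\section{Real Schubert Conditions on Complex Subspaces}\label{S:schubert}

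Fix $1\leq r<n$. Let $E$ be a real vector space of dimension $2n$ with a complex structure $J$, and let $E^+$ and $E^-$ be the eigenspaces of $J$ in $E\otimes\C$. In the Grassmannian $G=Gr(2r,E\otimes\C)$, consider the subvariety
\[
Z=\{W^+\oplus W^-: W^{\pm}\subset E^{\pm},\ \dim W^\pm=r\}.
\]
It is smooth and defined over $\R$, and its real points are the complex $r$-planes of $(E,J)$. Its dimension and its codimension in $G$ are both equal to $e:=2r(n-r)$.

For a complete flag $F_\bullet$ and a partition $\lambda$ in the $2r\times(2n-2r)$ rectangle, we write
\[
\Omega_\lambda(F_\bullet)=\{W\in G:\dim(W\cap F_{2n-2r+j-\lambda_j})\geq j\text{ for }1\leq j\leq 2r\},
\]
and we denote its class by $\sigma_\lambda$.

\begin{thm}[Real Schubert problems on $Z$]\label{T:schubert}
For every $m\geq1$ there are real flags $F^1_\bullet,\ldots,F^m_\bullet$ in $E$ with the following property. For all partitions $\lambda^1,\ldots,\lambda^m$ with $\sum|\lambda^j|=e$, the intersection
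\[
Z\cap\Omega_{\lambda^1}(F^1_\bullet)\cap\cdots\cap\Omega_{\lambda^m}(F^m_\bullet)
\]
is transverse and all of its points are real.
\end{thm}

We need the following lemma. It is a special case of the known fact that a product of two rectangular Schur functions is multiplicity-free \cite{Stembridge}.

\begin{lemma}\label{L:free}
We have $[Z]=\sum_{|\nu|=e}c_\nu\sigma_\nu$ with every $c_\nu\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $R$ be the rectangle with $r$ rows and $n-r$ columns. The variety $Z$ is the intersection of the opposite Schubert varieties $\{\dim(W\cap E^\pm)\geq r\}$, so $[Z]=\sigma_R^2$. Suppose $c_\nu\neq0$. By the Littlewood--Richardson rule, no column of $\nu/R$ has more than $r$ boxes, and hence $\nu_{r+1}\leq n-r$. So $\nu/R$ consists of a partition $\alpha$ to the right of $R$ and a partition $\beta$ below $R$, with no row or column in common. Thus $c_\nu$ is the coefficient of the Schur function $s_R$ in $s_\alpha s_\beta$. It equals $1$ if $\alpha$ and $\beta$ are complementary in $R$, and $0$ otherwise.
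\end{proof}

We also recall some facts on osculating flags. Take $E$ to be the space of real polynomials in $z$ of degree less than $2n$. For $a\in\C$, let $F_k(a)$ consist of the polynomials divisible by $(z-a)^{2n-k}$, and write $\Omega_\lambda(a)=\Omega_\lambda(F_\bullet(a))$. The Wronskian of $W\in G$ is a nonzero polynomial of degree at most $2e$, defined up to a scalar. If $W$ lies in the open cell of $\Omega_\lambda(a)$, then the Wronskian vanishes at $a$ to order exactly $|\lambda|$ \cite{EH}. The theorem of Mukhin, Tarasov and Varchenko \cite{MTV1,MTV2} states that if $a_0,\ldots,a_m$ are distinct real numbers and $\sum_{j=0}^m|\lambda^j|=\dim G$, then $\bigcap_j\Omega_{\lambda^j}(a_j)$ is a transverse intersection with only real points.

\begin{proof}[Proof of Theorem \ref{T:schubert}]
All complex structures on $E$ are conjugate under $GL(E)$, so we are free to choose one. For $\varepsilon\in\C^*$, the subspaces $E^\pm=F_n(\pm\ii\varepsilon)$ are complementary. Let $Z_\varepsilon\subset G$ be the variety that they define. For real $\varepsilon$ they are complex conjugate, and so they are the eigenspaces of a complex structure.

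Let $Z_0$ be the flat limit of $Z_\varepsilon$ as $\varepsilon\to0$. The Wronskian of a point of $Z_\varepsilon$ is divisible by $(z^2+\varepsilon^2)^{e/2}$. Hence the Wronskian of a point of $Z_0$ is divisible by $z^e$. It follows that $Z_0$ is supported on the union of the $\Omega_\nu(0)$ with $|\nu|=e$. These varieties have the same dimension as $Z_0$, and their classes are linearly independent. By Lemma \ref{L:free}, the cycle of $Z_0$ is therefore
\begin{equation}\label{E:cycle}
\sum_{|\nu|=e}c_\nu\,\Omega_\nu(0),\qquad c_\nu\in\{0,1\}.
\end{equation}

Fix distinct nonzero real numbers $a_1,\ldots,a_m$, and let $Y=\bigcap_j\Omega_{\lambda^j}(a_j)$. Let $p\in Y\cap Z_0$. Since its Wronskian has degree at most $2e$, the point $p$ lies in the open cell of each $\Omega_{\lambda^j}(a_j)$. For the same reason it lies in exactly one of the varieties $\Omega_\nu(0)$ with $|\nu|=e$, and in its open cell. By the theorem of Mukhin, Tarasov and Varchenko, there are finitely many such $p$, each is real, and $Y$ is smooth and transverse to $\Omega_\nu(0)$ at $p$. So the intersection multiplicity of $Y$ with the cycle \eqref{E:cycle} at $p$ is one.

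Choose small disjoint neighbourhoods of these points, each stable under conjugation. For small real $\varepsilon$ they contain all of $Y\cap Z_\varepsilon$, by compactness. By the continuity of intersection numbers in flat families \cite[Chapters 10 and 11]{Fulton}, each neighbourhood contains exactly one point of $Y\cap Z_\varepsilon$, of multiplicity one. This point is transverse, and it is real because it is unique. There are finitely many tuples $(\lambda^1,\ldots,\lambda^m)$, so one value of $\varepsilon$ serves for all of them.
\end{proof}

\section{Rectangular Complex Matrices}\label{S:rectangular}

Fix $1\leq r<\min(m,n)$. We keep the notation of Section \ref{S:schubert}, with $E=\C^n$ regarded as a real vector space. Listing the columns of a matrix, we have
\[
X:=\cM_{m,n,r}=\{(v_1,\ldots,v_m)\in(E\otimes\C)^m: v_1,\ldots,v_m\in W\text{ for some }W\in Z\}.
\]
This cone has dimension $d=e+2rm$, and it is stable under rescaling each $v_j$ separately. Let $\overline X\subset\P(E\otimes\C)^m$ be the corresponding variety of dimension $d-m$.

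\begin{thm}[Real sections of $\cM_{m,n,r}$]\label{T:rectangular}
There is a real subspace of codimension $d-1$ in $\C^{n\times m}$ that is a totally real section of $X$. Up to real scalars, it contains exactly $D(m,n,r)^2$ nonzero matrices of rank at most $r$.
\end{thm}

Let $k=(k_1,\ldots,k_m)$ be a sequence of nonnegative integers with sum $d-m$. We let $\delta_k$ be the number of points of $\overline X\cap\prod_j\P(P_j)$, where the $P_j$ are general subspaces cut out by $k_j$ linear forms. As usual, $\sigma_a$ denotes a special Schubert class on $G$, and it is zero unless $0\leq a\leq 2n-2r$.

\begin{lemma}\label{L:degree}
We have
\[
\delta_k=\int_Z\sigma_{k_1-2r+1}\cdots\sigma_{k_m-2r+1}\qquad\text{and}\qquad\deg X=\sum_k\delta_k .
\]
\end{lemma}

\begin{proof}
Let $\cS$ be the tautological bundle of rank $2r$ on $Z$. Its total Segre class is $c(\cS)^{-1}=\sum_a\sigma_a$. Since $m\geq r$, a general point of $X$ determines $W$. So the natural maps
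\[
\P(\cS)\times_Z\cdots\times_Z\P(\cS)\longrightarrow\overline X
\qquad\text{and}\qquad
\P(\cS^{\oplus m})\longrightarrow\P(X)
\]
are birational. The $k_j$-th power of the hyperplane class on $\P(\cS)$ pushes forward to $\sigma_{k_j-2r+1}$ on $Z$, which gives the first formula. In the same way $\deg X=\int_Z(\sum_a\sigma_a)^m$, and expanding the product gives the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:rectangular}]
We first make all the problems counted by the $\delta_k$ real at once. We then assemble them into one linear section by a toric deformation, as in \cite{Sturmfels-real}.

{\bf Step 1}: Take flags $F^1_\bullet,\ldots,F^m_\bullet$ as in Theorem \ref{T:schubert}. The conclusion of that theorem holds for all real flags close enough to them. Choose real linear forms $\varphi_{1,j},\ldots,\varphi_{2n,j}$ on $E$ such that the first $i$ of them cut out $F^j_{2n-i}$ for every $i$, and put
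\[
\ell_{q,j}=\sum_{i=1}^{2n}(q\eta)^{i-1}\varphi_{i,j},\qquad 1\leq q\leq d-1,\quad 1\leq j\leq m .
\]
Fix $j$ and $i\leq 2n$. Taking divided differences in $q$ shows that any $i$ of the forms $\ell_{q,j}$ cut out a subspace which tends to $F^j_{2n-i}$ as $\eta\to0$. We fix a small $\eta>0$, and then replace the $\ell_{q,j}$ by general real forms close to them.

Given $k$ with $\delta_k\neq0$, put $q_j=k_1+\cdots+k_j+j$. Thus $0=q_0<q_1<\cdots<q_m=d$. Let $P_j$ be cut out by the $k_j$ forms $\ell_{q,j}$ with $q_{j-1}<q<q_j$. As the forms are general, $\overline X$ meets $\prod_j\P(P_j)$ transversally in $\delta_k$ smooth points $([u_1],\ldots,[u_m])$, and $\ell_{q,j}(u_j)\neq0$ for all other values of $q$.

These points are real. Indeed, let $W\in Z$ contain $u_1,\ldots,u_m$. Then $W\cap P_j\neq0$ for every $j$, and this is the Schubert condition of class $\sigma_{k_j-2r+1}$. The codimensions of these conditions add up to $e$, and $P_j$ belongs to a real flag close to $F^j_\bullet$. So $W$ is real. The space $W\cap P_j$ is a line, since otherwise our point would not be isolated. Hence $[u_j]$ is real.

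{\bf Step 2}: For $t>0$, consider the $d-1$ real linear equations
\begin{equation}\label{E:system}
\sum_{j=1}^m t^{-qj}\,\ell_{q,j}(v_j)=0,\qquad 1\leq q\leq d-1,
\end{equation}
on $\P(X)$. They do not depend on $k$. Given $k$ as above, substitute $v_j=t^{b_j}u_j$, where $b_1=0$ and $b_{j+1}=b_j+q_j$. This substitution preserves $X$. In the $q$-th equation, the exponent of $t$ in the $j$-th term is $b_j-qj$, and it changes by $q_j-q$ in passing from $j$ to $j+1$. So the smallest exponent occurs only in the $j$-th term if $q_{j-1}<q<q_j$, and it occurs exactly in the terms $j$ and $j+1$ if $q=q_j$. Dividing each equation by its lowest power of $t$ and setting $t=0$, we obtain
\begin{align}
\ell_{q,j}(u_j)&=0 &&(q_{j-1}<q<q_j,\ 1\leq j\leq m),\label{E:columns}\\
\ell_{q_j,j}(u_j)+\ell_{q_j,j+1}(u_{j+1})&=0 &&(1\leq j<m).\label{E:links}
\end{align}

Where all the $u_j$ are nonzero, $\P(X)$ is a bundle over $\overline X$ with fibre $(\C^*)^{m}/\C^*$. By Step 1, the equations \eqref{E:columns} cut out $\delta_k$ real fibres transversally. On each of these fibres, \eqref{E:links} prescribes a nonzero real ratio between the scales of $u_j$ and $u_{j+1}$. So the limiting system has $\delta_k$ transverse real solutions with all $u_j\neq0$. For small $t$, they deform to transverse real solutions of \eqref{E:system}.

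Along such a solution, $\|v_{j+1}\|/\|v_j\|$ is of exact order $t^{q_j}$. Hence different sequences $k$ give different solutions for small $t$. By Lemma \ref{L:degree}, the system \eqref{E:system} has $\sum_k\delta_k=\deg X$ transverse real solutions. A general real section close to it is totally real.
\end{proof}

This completes the proof of Theorem \ref{T:intro}.

\begin{example}
Let $m=n=2$ and $r=1$. Then $X$ is cut out by the real and imaginary parts of the determinant, so it has degree $4$, and $d=6$. The sequences $k=(1,3)$ and $k=(3,1)$ each count the unique complex line in $\C^2$ through a given real line. The sequence $k=(2,2)$ counts the complex lines meeting two real planes. Each plane defines a circle on $\C\P^1$, and Theorem \ref{T:schubert} chooses the planes so that the two circles cross. This gives $4=1+2+1$ real solutions.
\end{example}

\begin{remark}
We have not treated matrices over the quaternions, nor complex symmetric and skew-symmetric matrices under real-linear conditions. We do not know whether the corresponding varieties are always fully real.
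\end{remark}

\end{document}
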